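\documentclass[11pt]{article}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}
\newcommand{\PP}{\mathcal P}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The Range of Linear Complexity in the Orbit Equivalence Class of a Substitution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For an aperiodic primitive substitution $\sigma$, we determine all values of $\liminf p(n)/n$ taken by the complexity functions of minimal subshifts strong orbit equivalent to $(X_\sigma,T_\sigma)$. They fill an interval $[\theta,\infty]$, and the values taken by substitution systems are dense in it. The threshold $\theta$ is given by an explicit formula and lies between $r-1$ and $r$, where $r$ is the rank of the dimension group. For orbit equivalence the threshold is $\max(1,\deg\lambda-1)$, where $\lambda$ is the Perron--Frobenius eigenvalue. We also show that the values of $\limsup p(n)/n$ taken by substitution systems in the strong orbit equivalence class are dense in $[2r+2,\infty)$.
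\end{abstract}

\section{Introduction}

Giordano, Putnam and Skau \cite{GPS} classified minimal Cantor systems up to orbit equivalence and strong orbit equivalence by their dimension groups. For a primitive substitution this group is computed from a stationary Bratteli diagram \cite{DHS}. It does not see the order on the edges of the diagram, whereas the complexity function $p(n)$, the number of words of length $n$, depends strongly on that order. Bezuglyi and Karpel \cite{BK} used this to find infinitely many pairwise non-isomorphic substitution systems in the strong orbit equivalence class of any aperiodic primitive proper substitution. Their systems are told apart by making the complexity larger at each step. This leaves open which growth rates occur, and how small they can be. We measure the growth of complexity of a subshift $Y$ by the \textit{lower} and \textit{upper slopes}
$$
\underline\alpha(Y)=\liminf_{n\to\infty}\frac{p_Y(n)}n,\qquad
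\overline\alpha(Y)=\limsup_{n\to\infty}\frac{p_Y(n)}n .
$$

Donoso, Durand, Maass and Petite \cite[Corollary 6.14]{DDMP} proved that the strong orbit equivalence class of a minimal subshift of finite topological rank contains a subshift with finite upper slope. Cecchi Bernales and Donoso showed that every class contains subshifts of arbitrarily low superlinear complexity \cite{CD1}, and later treated complexity up to exponential growth \cite{CD2}. These results do not determine the constants in the linear range. In the other direction, Rauzy graphs give $\underline\alpha\ge r-1$ when the dimension group has rank $r$. This argument appears in \cite{J1}; for frequencies, see Tijdeman's theorem \cite{T} and its proof by Andrieu and Cassaigne \cite{A}. Creutz and Pavlov \cite{CP} described the minimal subshifts with $\overline\alpha<3/2$, including their orbit equivalence classes.

Our main result determines the whole range of the lower slope. Let $\sigma$ be an aperiodic primitive substitution, which we may take to be proper. Let $\lambda$ be the Perron--Frobenius eigenvalue of its matrix, and let $r$ be the number of non-zero eigenvalues, counted with multiplicity. Suppose that $\lambda$ is an integer coprime to the product of the other non-zero eigenvalues. Then we let $q$ be the largest divisor of $\langle x,y\rangle$ coprime to $\lambda$, where $x,y$ are the primitive positive integer left and right eigenvectors for $\lambda$. In all other cases we put $q=\infty$. Define
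\begin{equation}\label{theta}
\theta=\begin{cases}
r-1 & \text{if } q=\infty,\\[2pt]
(r-1)\,\dfrac{q}{q-1} & \text{if } r<q<\infty,\\[6pt]
r & \text{if } q\le r.
\end{cases}
\end{equation}
We prove that the lower slopes of the minimal subshifts strong orbit equivalent to $(X_\sigma,T_\sigma)$ are exactly the elements of $[\theta,\infty]$, and that those of substitution systems are dense in this interval (Theorem~\ref{main}). In particular, the rank bound is optimal precisely when $q=\infty$. For orbit equivalence the same holds with threshold $\max(1,\deg\lambda-1)$ (Corollary~\ref{oe}). Different slopes rule out not only isomorphism but also Kakutani equivalence. The dependence on $q$ reflects a known algebraic phenomenon: a dimension group of rank $r$ with a rational trace may need $r+1$ vertices on each level of its diagrams \cite{E,H}.

For the upper slope, we show that substitution systems in the class approximate every number $\beta\ge 2r+2$ (Theorem~\ref{upper}). Thus the class contains infinitely many pairwise non-isomorphic substitution systems satisfying $p(n)\le(2r+3)n$ for large $n$. We do not find the infimum of the upper slopes. Our results place it between $\theta$ and $2r+2$.

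\section{Preliminaries}

\subsection{Minimal Cantor systems}

The facts recalled here and in the next subsection can be found in \cite{DP,GPS,HPS}. The \textit{dimension group} of a minimal Cantor system $(X,T)$ is $K^0(X,T)=C(X,\Z)/\{f-f\circ T\}$. It is ordered by the classes of non-negative functions and has the unit $[1]$. By \cite{GPS}, two systems are strong orbit equivalent if and only if their dimension groups are isomorphic as ordered groups with unit. They are orbit equivalent if and only if this holds modulo infinitesimals.

The tower $X^f$ with a positive roof function $f\in C(X,\Z)$ has the same ordered group, with unit $[f]$. Two systems are \textit{Kakutani equivalent} if they are towers over a common system. Towers over a minimal subshift, and systems induced from it, are conjugate to subshifts. All minimal subshifts below are infinite, so $p(n+1)>p(n)$.

The \textit{Rauzy graph} $\Gamma_n$ of a minimal subshift $Y$ has the words of length $n$ as vertices and the words of length $n+1$ as edges. The group $H^1(\Gamma_n)$ of integer functions on edges modulo coboundaries is free of rank $p_Y(n+1)-p_Y(n)+1$. It maps onto the subgroup $G_n\subset K^0(Y)$ generated by the cylinders of length $n+1$. The groups $G_n$ increase to $K^0(Y)$, and
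\begin{equation}\label{rank}
p_Y(n+1)-p_Y(n)\ge \operatorname{rank}G_n-1 .
\end{equation}

Slopes are conjugacy invariants. The next lemma sharpens, for uniquely ergodic subshifts, the invariance up to constants proved in \cite{J2}.

\begin{lemma}\label{tower}
Kakutani equivalent uniquely ergodic minimal subshifts have the same lower slope and the same upper slope.
\end{lemma}

\begin{proof}
It suffices to compare $Y$ with $Y^f$. After recoding, $f$ depends on one letter, and $Y^f$ is obtained by replacing each letter $b$ with $f(b)$ distinct floors. Let $\bar f$ be the mean of $f$. Given a small $\eps>0$, choose $R$ so that the average of $f$ along any word of length at least $R$ is within $\eps$ of $\bar f$.

For $i\le R$, let $S_i$ be the number of pairs consisting of a word $b_1\cdots b_n$ of $Y$ and a floor over $b_i$. Such a pair determines the next $(\bar f-\eps)n-O(1)$ symbols of $Y^f$. Conversely, it is determined by the word of length $(\bar f+\eps)n+O(1)$ that starts $R\max f$ places before that floor. Hence
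$$
p_{Y^f}\big((\bar f-\eps)n-O(1)\big)\le S_i\le p_{Y^f}\big((\bar f+\eps)n+O(1)\big).
$$
The average of $S_1,\dots,S_R$ lies between $(\bar f-\eps)p_Y(n)$ and $(\bar f+\eps)p_Y(n)$. Let $n\to\infty$ and then $\eps\to0$.
\end{proof}

We also need complexity for letters of real length. Let $Z$ be any subshift on an alphabet $\B$, and let $\ell=(\ell_b)$ be a positive vector, extended additively to words. Let $N_b(z)$ be the number of words $b_1\cdots b_m$ of $Z$ with $b_1=b$ and $\ell(b_1\cdots b_{m-1})\le z<\ell(b_1\cdots b_m)$. Put
$$
P_{Z,\ell}(t)=\sum_{b\in\B}\int_0^{\ell_b}N_b(y+t)\,dy .
$$
If letters are viewed as tiles, this is the measure of the set of different windows $[y,y+t]$. The following properties are immediate from the definition.

\begin{itemize}
\item[(P1)] $P_{Z,\ell}(t)$ is non-decreasing in $t$, and continuous and homogeneous of degree one in $(\ell,t)$.
\item[(P2)] For $t\le (R-2)\min\ell$ it depends only on the words of $Z$ of length at most $R$.
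\item[(P3)] $P_{Z,\ell}(t)\ge\min\ell\cdot p_Z(\lceil t/\max\ell\rceil)$.
\item[(P4)] $P_{Z,\ell}(0)=\sum_b\ell_b$. The right derivative at $t$ is $\sum(\deg v-1)$, summed over the words $v=b_1\cdots b_m$ with $\ell(v)-\ell_{b_1}\le t<\ell(v)$. Here $\deg v$ is the number of one-letter right extensions of $v$.
\end{itemize}

\subsection{Bratteli diagrams}

Let $\zeta_n\colon\B_{n+1}\to\B_n^*$, $n\ge0$, be morphisms. Assume that each image of $\zeta_n$ contains all letters of $\B_n$, and that these images have a common first letter and a common last letter. Together with a positive integer vector $h^{(0)}$ indexed by $\B_0$, the morphisms define a simple properly ordered Bratteli diagram.

The Bratteli--Vershik system $Y$ of this diagram has generating partitions $\PP_n$ into towers indexed by $\B_n$. The heights satisfy $h^{(n+1)}_{b'}=\sum_b|\zeta_n(b')|_b\,h^{(n)}_b$, where $|v|_b$ counts the occurrences of $b$ in $v$. We put $H_n=\max h^{(n)}$. The group $K^0(Y)$ is the inductive limit of the groups $\Z^{\B_n}$ under the maps $b\mapsto\sum_{b'}|\zeta_n(b')|_b\,b'$, with unit $h^{(0)}$.

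Let $Y_n$ be the subshift of itineraries through the towers of $\PP_n$. Its points are concatenations of images of $\zeta_n$. The number of $\PP_n$-names of length $t$ is
$$
p_n(t)=P_{Y_n,h^{(n)}}(t-1).
$$
Suppose that, for each $n$, the $\PP_n$-name of a point on $[-\rho_n,\rho_n]$ determines its atom of $\PP_{n+1}$. Then $Y$ is conjugate to the subshift of $\PP_0$-names, and
\begin{equation}\label{sandwich}
p_Y(t)\le p_n(t)\le p_Y(t+2\rho_0+\dots+2\rho_{n-1}).
\end{equation}
A stationary properly ordered diagram gives either an odometer or the system of a primitive proper substitution \cite{DHS}. So if moreover all $\zeta_n$ are equal, then $Y$ is a substitution system.

\subsection{Substitution dynamical systems}

Fix a primitive substitution $\sigma$ with $X_\sigma$ infinite. By \cite{DHS} we may assume that $\sigma$ is proper, and then $K^0(X_\sigma)$ is the inductive limit of its transposed matrix. Restricting that matrix to the integer points of its eventual range gives a non-singular integer $r\times r$ matrix $A$. Its eigenvalue $\lambda>1$ is simple and exceeds the modulus of every other eigenvalue. Choose a linear form $\tau$, the \textit{trace}, and a vector $\xi\in\R^r$ with $\tau A=\lambda\tau$, $A\xi=\lambda\xi$, $\tau(\xi)=1$ and suitable signs. Then $\lambda^{-N}A^Nz\to\tau(z)\xi$, and $K^0(X_\sigma)$ is
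$$
G=\bigcup_{n\ge0}A^{-n}\Z^r,\qquad G^+=\{z\in G:\tau(z)>0\}\cup\{0\},
$$
with some unit $u$. The group $\tau(G)$ is dense in $\R$. The constructions of Section~3 use only these properties of $A$.

By a \textit{lattice} we mean a finitely generated group $L$ with $\Z^r\subset L\subset G$. If $\lambda$ is an integer, the projection $\pi(z)=\tau(z)\xi$ is rational. We then let $q(L)$ be the least positive integer with $q(L)\pi(L)\subset L$. Equivalently, $q(L)$ is the index of $\tau(L\cap\R\xi)$ in $\tau(L)$.

\begin{lemma}\label{q}
If $\lambda$ is an integer, then the number $q$ defined in the introduction equals $\sup_Lq(L)$.
\end{lemma}

\begin{proof}
Put $q_0=q(\Z^r)$. The matrix $A$ acts on $I=\Z^r\cap\ker\tau$ with determinant $\delta=\det A/\lambda$.

Suppose $\gcd(\lambda,\delta)=1$. In the presentation of $G$ by the matrix of $\sigma$, we have $\tau(G)=\Z[1/\lambda]$ and $\tau(G\cap\R\xi)=\langle x,y\rangle\Z[1/\lambda]$ after scaling $\tau$. So $q$ is the least positive integer with $q\pi(G)\subset G$. It divides $q_0$, because $\pi$ commutes with $A$. Let $z\in L$, and put $z_1=q\pi(z)$ and $z_2=qz-z_1$. Both lie in $G$. For large $n$ we have $\lambda^nz_1\in\Z^r$ and $\delta^nz_2\in\Z^r$. Thus $\lambda^nz_1$ and $\delta^nz_1$ lie in $L$, and so does $z_1$. Therefore $q(L)$ divides $q$ for every $L$, and $q_0=q$.

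Now let a prime $p$ divide $\lambda$ and $\delta$. For each $n$ there are $z_1\in G\cap\R\xi$ and $z_2\in G\cap\ker\tau$, both of order $p^n$ modulo $\Z^r$. For $z_2$, note that $A^{-j}I/I$ has order $|\delta|^j$ and fewer than $r$ generators. Let $L=\Z^r+\Z(z_1+z_2)$, and write $q(L)z_1=j(z_1+z_2)+z$ with $z\in\Z^r$. Applying $q_0(1-\pi)$ shows that $p^n$ divides $q_0j$. Multiplying the same equation by $q_0$ then shows that $p^n$ divides $q_0q(L)$. So the supremum is infinite.
\end{proof}

\begin{lemma}\label{round}
Let $(w_b)_{b\in\B}$ generate a lattice, and let $\xi=\sum\ell_bw_b$ with all $\ell_b>0$. Let $L$ be any lattice. For large $N$ there are homomorphisms $c_b\colon L\to\Z$ such that, for each $z\in L$,
$$
A^Nz=\sum_bc_b(z)w_b,\qquad c_b(z)=\lambda^N\big(\ell_b\tau(z)+o(1)\big)\quad(N\to\infty).
$$
\end{lemma}

\begin{proof}
It suffices to define $c_b$ on a basis of $L$. For a basis element $z$ and large $N$, we have $A^Nz\in\Z^r$. The vector $A^Nz-\sum_b\lfloor\lambda^N\ell_b\tau(z)\rfloor w_b$ belongs to the lattice generated by the $w_b$ and has norm $o(\lambda^N)$. Hence it is an integer combination of the $w_b$ with coefficients $o(\lambda^N)$.
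\end{proof}

\begin{lemma}\label{group}
For each $n\ge0$, let $(w_b,\ell_b)_{b\in\B_n}$ be as in Lemma~\ref{round}, with all $\tau(w_b)>0$. Let $Y$ be defined by morphisms $\zeta_n$ and a vector $h^{(0)}$ with
$$
|\zeta_n(b')|_b=c_{b'}(w_b)\quad(b\in\B_n,\ b'\in\B_{n+1}),\qquad h^{(0)}_b=c_b(u),
$$
where Lemma~\ref{round} is used with large exponents $N_n$ and $N_{-1}$ respectively. Then $K^0(Y)\cong(G,G^+,u)$. Moreover, $h^{(n)}$ is proportional to $(\ell_b)_{b\in\B_n}$ up to factors that tend to $1$ as $N_{n-1}\to\infty$, uniformly in the earlier choices.
\end{lemma}

\begin{proof}
Send $b\in\B_n$ to $A^{-(N_{-1}+\dots+N_{n-1})}w_b$. These maps are compatible. They define a positive homomorphism of $K^0(Y)$ onto $G$ that takes the unit to $u$. If $\sum x_bw_b=0$, then $\sum_bx_b|\zeta_n(b')|_b=c_{b'}(0)=0$ for all $b'$, so the homomorphism is injective.

We have $|\zeta_n(b')|_b=(1+o(1))\lambda^{N_n}\tau(w_b)\ell_{b'}$, which gives the claim about heights. It also shows that each incidence matrix is, entrywise, within a factor $2$ of a positive matrix of rank one. By Birkhoff's contraction principle \cite{S}, $K^0(Y)$ has a unique state, which must be a multiple of $\tau$. The order of a simple dimension group is determined by its states, so the positive cone is $G^+$.
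\end{proof}

\section{Complexity in the orbit equivalence class of a primitive substitution}

We first find the range of the lower slope in the strong orbit equivalence class of $(X_\sigma,T_\sigma)$. The answer for orbit equivalence then follows. A second construction, with a different order on the edges, deals with the upper slope.

\begin{theorem}\label{main}
Let $\sigma$ be a primitive substitution with $X_\sigma$ infinite, and let $\theta$ be given by \eqref{theta}.

(i) The set of lower slopes of minimal subshifts strong orbit equivalent to $(X_\sigma,T_\sigma)$ is $[\theta,\infty]$.

(ii) The lower slopes of the primitive proper substitution systems strong orbit equivalent to $(X_\sigma,T_\sigma)$ form a dense subset of $[\theta,\infty)$.
\end{theorem}

The proof rests on four lemmas. The first is the lower bound.

\begin{lemma}\label{lower}
If a minimal subshift $Y$ is strong orbit equivalent to $(X_\sigma,T_\sigma)$, then $\underline\alpha(Y)\ge\theta$.
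\end{lemma}

\begin{proof}
For $q=\infty$ this follows from \eqref{rank}. Let $q<\infty$, so that $\lambda$ is an integer. Some element of $G\cap\R\xi$ exceeds the unit. By Lemma~\ref{tower} we may pass to a tower and assume that $u\in\R\xi$. Write $p=p_Y$, and choose $n_0\ge1$ with $G_{n_0}\supset\Z^r$. Then $p(n+1)-p(n)\ge r-1$ for $n\ge n_0$.

Suppose that equality holds for some $n>n_0$. Then $r\ge2$, and $H^1(\Gamma_n)\to G_n$ is an isomorphism. Let $g$ be the positive generator of $G_n\cap\R\xi$, and write $u=hg$. By Lemma~\ref{q}, each cylinder of length $n+1$ has trace at least $\tau(g)/q$. These traces add up to $h\tau(g)$, whence
\begin{equation}\label{qh}
p(n)\le p(n+1)\le qh .
\end{equation}

The constant function $1$ is divisible by $h$ in $H^1(\Gamma_n)$. So there is a function on the vertices, with values in $\Z/h\Z$, that increases by $1$ along each edge. It defines a function $\phi$ on $Y$ that depends on the first $n$ letters and satisfies $\phi\circ T=\phi+1$. Let $Y'$ be the conjugate subshift obtained by writing $\phi(T^iy)$ next to each letter $y_i$. Then $p_{Y'}(n)=p(n)$ and $p_{Y'}(n_0)\ge h$. The cylinders of $Y'$ refine those of $Y$ of the same length, so \eqref{rank} gives $p_{Y'}(m+1)-p_{Y'}(m)\ge r-1$ for all $m\ge n_0$. Together with \eqref{qh}, this yields
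$$
p(n)\ge h+(r-1)(n-n_0)\ge\frac{p(n)}q+(r-1)(n-n_0).
$$
Hence $q>1$ and $p(n)\ge\frac{(r-1)q}{q-1}(n-n_0)\ge\theta(n-n_0)$.

For every other $n>n_0$ we have $p(n+1)-p(n)\ge r\ge\theta$. By induction, $p(n)\ge\theta(n-n_0-1)$ for all $n>n_0$.
\end{proof}

To attain the bound, we prescribe the language at one scale in each step of the diagram. The following finite data describe such a language.

\begin{definition}
A \textit{model} is a finite strongly connected directed graph whose edges are labelled by the letters of an alphabet $\B$, together with \textit{weights} $w(e)\in G$ of positive trace and \textit{lengths} $\ell_b>0$, such that:
\begin{itemize}
\item[(M1)] at each vertex, the incoming and outgoing weights have equal sums;
\item[(M2)] if $w_b$ is the total weight of the edges labelled $b$, then the $w_b$ generate a lattice, and $\sum\ell_bw_b$ is a positive multiple of $\xi$;
\item[(M3)] the subshift $Z$ of labels of two-sided infinite paths is infinite.
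\end{itemize}
The \textit{value} of the model is $a(Z,\ell)=\inf_{t>0}P_{Z,\ell}(t)/t$.
\end{definition}

Fix a base vertex. By (M3), some two closed paths at this vertex have non-commuting labels. Concatenating them in both orders gives closed paths $\gamma,\gamma'$ that have different labels and use each edge equally often. In particular, $p_Z$ grows exponentially. By (P1) and (P3), the infimum is attained at a point that is bounded locally uniformly in $\ell$, and $a(Z,\ell)$ is continuous in $\ell$. The value does not change when $\ell$ is rescaled.

\begin{lemma}\label{models}
For every $\eps>0$ there is a model of value less than $\theta+\eps$.
\end{lemma}

\begin{proof}
The first two cases use the same graph. Suppose that $w_0,\dots,w_D$ have positive traces and generate $\Z^r$, with $D\ge1$, and that
\begin{equation}\label{dominant}
w_0+\sum_{j=1}^D\ell_jw_j\in\R\xi,\qquad 0<\ell_j\le1,\qquad \tau(w_0)>m\sum_{j=1}^D\tau(w_j).
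\end{equation}
Put $\ell_0=1$. Attach to one vertex a loop labelled $0$ of weight $w_0-m\sum_{j\ge1}w_j$ and, for each $j\ge1$, a cycle labelled $j0^m$ whose edges have weight $w_j$. This is a model. For $t<m$ the only word that contributes to (P4) is a power of $0$, which has $D+1$ extensions. So the value is at most $D+(D+1)/m$.

\smallskip
\textit{Case 1: $q\le r$.} Take a basis $w_1,\dots,w_r$ of $\Z^r$ with positive traces. Round the coordinates of a large multiple of $\xi$ in this basis down to the nearest strictly smaller integers. The resulting vector $w_0$ satisfies \eqref{dominant} with $D=r$ and $m$ as large as we wish.

\smallskip
\textit{Case 2: $\lambda$ is irrational and $r\ge3$.} The group $\tau(\Z^r)$ has rank at least $2$. Choose a surjection $\varphi\colon\Z^r\to\Z$ with $\varphi(\xi)>0$. If $\Z^r\cap\ker\tau\ne0$, require also that $\varphi$ does not vanish on this group. Then $\tau(\ker\varphi)$ has rank at least $2$. By Euclid's algorithm, $\ker\varphi$ has a basis $w_1,\dots,w_{r-1}$ with arbitrarily small positive traces. Choose $w_0$ with $\varphi(w_0)=1$ and $\xi/\varphi(\xi)=w_0+\sum\ell_jw_j$, where $0<\ell_j\le1$. Then $\tau(w_0)$ is close to $1/\varphi(\xi)$. So \eqref{dominant} holds with $D=r-1$ and $m$ as large as we wish.

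\smallskip
When $\lambda$ is an integer and $q>r$, we fix a lattice $L$ as follows: $q'=q(L)$ equals $q$ if $q$ is finite, and is large otherwise. Scale $\tau$ so that $\tau(L)=\Z$. The positive generator $g$ of $L\cap\R\xi$ then has trace $q'$. Put $m=q'-1$.

\smallskip
\textit{Case 3: $\lambda$ is an integer and $q>r\ge3$.} Let $D=r-1$. The trace induces a surjection of $L/\Z g\cong\Z^D$ onto $\Z/q'\Z$. Elementary operations bring its values on a basis to $(c,0,\dots,0)$ with $c$ invertible. Since $D\ge2$, further operations bring them to $(1,\dots,1)$. Hence $L$ has a basis $g,w_1,\dots,w_D$ with all $\tau(w_j)=1$.

Consider rows of consecutive sites, each site having a \textit{phase} in $\Z/D\Z$ that increases by $1$ from one site to the next. A site is either empty or carries a \textit{defect} $j\in\{1,\dots,D\}$, and the defect $j$ is allowed only at phase $jm$. The edges of our graph are the rows of $m$ sites with at most one defect. The vertices are the analogous rows of $m-1$ sites, and an edge leads from its prefix to its suffix. This graph is strongly connected and has $D(m+1)$ edges.

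The phase of a row is that of its first site. The edges with a defect have the phases $jm-i$, where $1\le j\le D$ and $0\le i<m$, so each phase occurs $m$ times among them. Give the weight $w_j$ to each edge with defect $j$. Give the empty edge of each phase the weight that makes the total weight of that phase equal to $g$. This weight has trace $q'-m=1$. Condition (M1) is clear at the vertices with a defect. It follows at the empty vertices by comparing the totals of consecutive phases.

Now replace each edge by two consecutive edges of the same weight. The first is labelled by the phase and has length $1-\eta$. The second is labelled by the phase and content of the first site and has length $\eta$. The weights of the labels generate $L$, and $\sum\ell_bw_b=Dg$, so we have a model. A window of length $m$ that starts in a long tile meets exactly $m$ short tiles. The tiles it meets are therefore determined by an edge of the original graph. Thus $P(m)\le D(m+1)+O(\eta)$, and the value is at most $(r-1)q'/(q'-1)+O(\eta)$.

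\smallskip
\textit{Case 4: $r=2$ and $q>2$.} If $\lambda$ is an integer, complete $g$ to a basis $g,w_1$ of $L$ with $0<\tau(w_1)<q'$, and put $w_0=g-w_1$. If $\lambda$ is irrational, continued fractions give a basis $w_0,w_1$ of $\Z^2$ with positive traces and with $\xi=\ell_0w_0+\ell_1w_1$, where $\ell_0,\ell_1>0$. In that case put $g=w_0+w_1$ and take $m$ large.

Code the rotation by $\tau(w_1)$ on $\R/\tau(g)\Z$ using the arcs $[0,\tau(w_0))$ and $[\tau(w_0),\tau(g))$. The points $-i\tau(w_1)$, $0\le i\le m$, are distinct. They cut the circle into $m+1$ arcs, on each of which the first $m$ letters are constant. Lift these points to the elements $-iw_1+jg$, $j\in\Z$, and let the weight of an arc be the difference of its lifted endpoints.

Take the graph whose edges are the coding words of length $m$, weighted by their arcs and labelled by their first letters. It is strongly connected and has at most $m+1$ edges. It satisfies (M1) because the rotation preserves the weights of arcs. The labels have the independent weights $w_0,w_1$, so the graph is not a cycle and (M3) holds.

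If $\lambda$ is irrational, use the lengths $\ell_0,\ell_1$. The words of length at most $m$ are those of a Sturmian sequence, so (P2) and (P4) give $P(t)=\ell_0+\ell_1+t$ for $t\le(m-2)\min\ell$. The value is therefore at most $1+O(1/m)$. If $\lambda$ is an integer, double the edges as in Case 3, with a single phase. The value is then at most $q'/(q'-1)+O(\eta)$.

Since $r=1$ forces $q=1$, these cases cover all possibilities.
\end{proof}

\begin{lemma}\label{shift}
If $a$ is the value of a model, then so is every real number $a'>a$.
\end{lemma}

\begin{proof}
We first extend the weights to paths. At each vertex we want weights $w(ee')\in G$ of positive trace, indexed by incoming edges $e$ and outgoing edges $e'$, with row sums $w(e)$ and column sums $w(e')$. A strictly positive real matrix with the sums $\tau(w(e))$ and $\tau(w(e'))$ exists by (M1). Since $\tau(G)$ is dense, we can approximate its entries outside the last row and column by traces of elements of $G$. The remaining entries are then determined and have positive trace. Iterating, we obtain for every $j$ weights satisfying (M1) on the graph whose edges are the paths of length $j$. The weights of the paths starting with $e$ add up to $w(e)$.

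Fix $\rho>0$ and take $j$ large. For a word $v=b_1\cdots b_m$ of $Z$, consider the interval
$$
J_v=\{y\in[0,\ell_{b_1}):\ \ell(b_1\cdots b_{m-1})\le y+\rho<\ell(v)\}.
$$
For each path of length $j$, the non-empty intervals $J_v$, with $v$ a prefix of its label, partition $[0,\ell_{b_1})$. Subdivide the corresponding edge into pieces of the same weight, one for each such interval, in their natural order. Label the pieces by the words $v$, and give $v$ the length $|J_v|$.

The sum in (M2) is unchanged. The old weight $w_b$ is the sum of the new weights $w_v$ over the words $v$ that begin with $b$ and have $0\in J_v$. So we have a model. A window $[y,y+t]$ of the new model carries exactly the information of the window $[y,y+t+\rho]$ of the old one. The new value is therefore $\inf_{t>0}P_{Z,\ell}(t+\rho)/t$. Since $P_{Z,\ell}$ is continuous, positive and superlinear, this is a continuous function of $\rho$. It equals $a$ at $\rho=0$ and tends to infinity.
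\end{proof}

From now on the lengths in a model are scaled so that $\sum\ell_bw_b=\xi$.

\begin{lemma}\label{words}
Let $\M,\M'$ be models with alphabets $\B,\B'$. There is an integer $C$ such that, for every $R$ and all sufficiently large $N$, some morphism $\zeta\colon\B'\to\B^*$ has the following properties.

(i) $|\zeta(b')|_b=c_{b'}(w_b)$, where the $c_{b'}$ are given by Lemma~\ref{round} for $\M'$.

(ii) All images are labels of closed paths at the base vertex of $\M$. They begin and end with one word, which contains every word of length $R$ of $Z$.

(iii) No word of length $CN$ occurs twice in the collection of images.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{round} with $L$ generated by the edge weights of $\M$. By (M1), the function $e\mapsto c_{b'}(w(e))$ is an integer circulation. It equals $\lambda^N(\ell_{b'}\mu+o(1))$, where $\mu(e)=\tau(w(e))>0$.

A closed path defines a circulation by counting its edges. Closed paths at the base vertex generate the group of integer circulations. By Euler's theorem, every strictly positive integer circulation comes from such a path. Approximating $\mu$ by rational circulations, we can thus find closed paths $\gamma_0=\gamma,\gamma_1,\dots,\gamma_k$ that generate this group and satisfy $\mu=\sum x_i\gamma_i$ with all $x_i>0$.

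Let $\omega$ be a closed path at the base vertex whose label contains all words of length $R$. Rounding as in Lemma~\ref{round}, write our circulation as $2\omega+\sum n_i\gamma_i$ with integers $n_i=\lambda^N(\ell_{b'}x_i+o(1))$. Concatenate these paths, with $\omega$ at both ends and with the copies of $\gamma$ spread evenly among the others. Then replace each copy of $\gamma$ by $\gamma'$ with probability $1/2$, all choices being independent. Let $\zeta(b')$ be the label of the resulting path. Properties (i) and (ii) always hold.

A subword of length $d$ contains at least $\kappa d-O(1)$ complete random blocks, where $\kappa>0$ does not depend on $R$ or $N$. Write the images in a row, fix two different positions, and reveal the blocks from left to right. If the subwords of length $d$ at these positions agree, then each block of the later subword is determined by what precedes it. This remains true when the two subwords overlap. So they agree with probability at most $2^{-\kappa d+O(1)}$. There are $O(\lambda^{2N})$ pairs of positions. If $2^{\kappa C}>\lambda^2$, then (iii) holds with positive probability for large $N$.
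\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\M_0,\M_1,\dots$ be models with subshifts $Z_n$ and values $a_n$, and let $\eps_n>0$ be small. Apply Lemma~\ref{words} to $\M_n,\M_{n+1}$ to obtain $\zeta_n$, with constants $C_n,R_n,N_n$. We choose all the $R_n$ first, and then take $N_{-1},N_0,\dots$ successively large. If $\M_n$ and $\eps_n$ do not depend on $n$, neither do the requirements below, and we use the same morphism at every level. Put $\Lambda_n=\lambda^{N_n}$ and $d_n=C_nN_n$.

By Lemma~\ref{group}, the resulting system $Y$ is strong orbit equivalent to $(X_\sigma,T_\sigma)$. By the same lemma we may assume that $|a(Z_n,h^{(n)})-a_n|<\eps_n$. We may also assume, with $K_n$ depending only on $\M_n$, that $H_n\le K_n\min h^{(n)}$ and that the infimum defining $a(Z_n,h^{(n)})$ is attained at some $t_n\le K_nH_n$.

We check that \eqref{sandwich} holds with $\rho_n=(3d_n+1)H_n$. Suppose that two concatenations of images of $\zeta_n$ agree on $[-3d_n,3d_n]$. Each has at most one cut in this interval. So on each side of $0$ there is a subword of length $d_n$ that avoids both cuts. By Lemma~\ref{words}(iii), it occupies the same position of the same image in both concatenations. The origin lies in the same image as one of these two subwords. Hence its image and position also coincide in the two concatenations.

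Next we bound the complexity of $Y_n$ from below. By Lemma~\ref{words}(iii), $p_{Y_n}(d_n)\ge\kappa_n\Lambda_n$ with $\kappa_n>0$ independent of $N_n$. Submultiplicativity gives $p_{Y_n}(m)\ge(\kappa_n\Lambda_n)^{m/(2d_n)}$ for $m\le d_n$. Thus, for large $N_n$ and all $m$,
\begin{equation}\label{rich}
p_{Y_n}(m)\ge\min\big(\lambda^{m/(3C_n)},\ \kappa_n\Lambda_n\big).
\end{equation}
Choose $R_n\ge K_n^2+2$ so that $\lambda^{m/(3C_n)}\ge a_nK_nm$ for all $m\ge(R_n-2)/K_n$.

The subshifts $Y_n$ and $Z_n$ have the same words of length $R_n$. By (P2), $P_{Y_n,h^{(n)}}(t)=P_{Z_n,h^{(n)}}(t)$ for $t\le(R_n-2)\min h^{(n)}$, and this range includes $t_n$. For larger $t$, up to $\Lambda_n^{1/2}H_n$, property (P3) and \eqref{rich} give $P_{Y_n,h^{(n)}}(t)\ge a_nt$. Hence
$$
P_{Y_n,h^{(n)}}(t)\ge(a_n-\eps_n)t\quad\text{for } t\le\Lambda_n^{1/2}H_n,
\qquad P_{Y_n,h^{(n)}}(t_n)\le(a_n+\eps_n)t_n .
$$

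Since $d_{n-1}$ is logarithmic in $\Lambda_{n-1}$, for large $N_{n-1}$ we have $1+2\sum_{i<n}\rho_i\le\eps_n\Lambda_{n-1}^{1/2}H_{n-1}$. In the stationary case this holds for all $n$ at once, because $H_{i+1}\ge2H_i$. Now \eqref{sandwich} yields
$$
p_Y(t)\ge(a_n-\eps_n)(1-\eps_n)t\quad\text{for }\Lambda_{n-1}^{1/2}H_{n-1}\le t\le\Lambda_n^{1/2}H_n,
$$
and $p_Y(\lceil t_n\rceil)\le(a_n+\eps_n)t_n$. These ranges cover all large $t$. Also $t_n\ge H_n/(a_n+\eps_n)$ by (P4), so $t_n\to\infty$ when the $a_n$ are bounded.

By Lemmas~\ref{models} and~\ref{shift}, every real number greater than $\theta$ is the value of a model. Given $\alpha\in[\theta,\infty]$, take $a_n\to\alpha$ and $\eps_n\to0$. Then $\underline\alpha(Y)=\alpha$. If instead we take one model of value $a$ and a constant $\eps$, then $Y$ is a substitution system with $(a-\eps)(1-\eps)\le\underline\alpha(Y)\le a+\eps$. Substitution systems have finite slopes, and Lemma~\ref{lower} completes the proof of both statements.
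\end{proof}

\begin{corol}\label{oe}
Let $k=\deg\lambda$. The lower slopes of minimal subshifts orbit equivalent to $(X_\sigma,T_\sigma)$ fill exactly the interval $[\max(1,k-1),\infty]$. Those of primitive proper substitution systems are dense in it.
\end{corol}

\begin{proof}
Multiplication by $\lambda$ on $\tau(\Z^r)\cong\Z^k$ is given by an integer matrix $\bar A$ whose eigenvalues are the conjugates of $\lambda$. This matrix has the properties required of $A$, and it presents $G$ modulo infinitesimals. Its threshold is $k-1$ if $k\ge2$, and $1$ if $k=1$. Applied to $\bar A$, the proof of Theorem~\ref{main} gives the required systems. Conversely, the dimension group of any minimal subshift in the orbit equivalence class has rank at least $k$. So \eqref{rank} and the inequality $p(n+1)>p(n)$ give the lower bound.
\end{proof}

The random order used above makes the upper slope large. To control that slope we start instead from the left-to-right order used in \cite{DDMP}, and insert one adjustable word.

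\begin{theorem}\label{upper}
For every real $\beta\ge2r+2$ and every $\eps>0$, there is a primitive proper substitution system $Y$ strong orbit equivalent to $(X_\sigma,T_\sigma)$ with $|\overline\alpha(Y)-\beta|<\eps$.
\end{theorem}

\begin{proof}
Put $s=r+1$, so that $\beta\ge2s>s+1$. We first choose the shape of the inserted word.

Fix $J>2\beta$. For $x\in(0,\infty)^J$, mark points $y_0<\dots<y_J$ with $y_i-y_{i-1}=x_i$, and put $x_0=\infty$. Let $\Phi(t)$ be the measure of the set of $y$ such that $[y,y+t]$ contains two marked points. Let $\Upsilon(t)$ be the measure of the set of $z\in[0,t]$ such that $z\le x_i$ and $t-z\le x_{i+1}$ for some $0\le i<J$. Define
$$
\Psi(t)=(s-1)t+\Phi(t)+\Upsilon(t)+\min(t,x_J),\qquad F(x)=\sup_{t>0}\Psi(t)/t .
$$
We have $\Psi(t)=(s+1)t$ for $t\le\min x_i$, and $\Psi(t)\le(s+1)t$ for $t\ge\sum x_i$. So the supremum is attained, and $F$ is continuous.

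If all $x_i=1$, then $\Phi(2)\ge J$ and $F(x)>\beta$. Now let $x_i=\nu^i$ with $\nu$ small. Given $t\ge x_J$, let $i$ be the least index with $x_i\le t$. An interval of length $t$ that contains two marked points, or contains $y_J$, meets $[y_i,y_J]$. The latter has length at most $2\nu t$. Thus $\Phi(t)+\min(t,x_J)\le(1+2\nu)t$, and $F(x)\le s+1+2\nu<\beta$. By continuity we can fix $x$, with pairwise distinct coordinates, such that $|F(x)-\beta|<\eps/2$.

Let $\eta>0$ be small. Choose a basis $w_1,\dots,w_r$ of $\Z^r$ with $0<\tau(w_i)\le\eta\tau(w_{i+1})$. By rounding, write a large multiple of $\xi$ as $w_s+\sum_{i\le r}\ell_iw_i$ with $w_s\in\Z^r$ and $i<\ell_i\le i+1$. Put $\ell_s=1$. Then $\tau(w_r)\le\eta\tau(w_s)$, and $\ell_1,\dots,\ell_s$ are distinct numbers in $[1,s]$.

Let $\Lambda=\lambda^N$, and let $m_{ij}=c_j(w_i)$ be given by Lemma~\ref{round} after rescaling $\ell$. With $n_i=\lfloor x_i\sqrt\Lambda\rfloor$, define
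$$
W=2\,1^{n_1}\,2\,1^{n_2}\cdots2\,1^{n_J},\qquad
\zeta(j)=1^{m_{1j}-\sum n_i}\;W\;2^{m_{2j}-J}\,3^{m_{3j}}\cdots s^{m_{sj}} .
$$
By Lemma~\ref{group}, the stationary system $Y$ defined by $\zeta$ is strong orbit equivalent to $(X_\sigma,T_\sigma)$. The cuts between images are the places where $ss$ is followed by $1$, and the images have first runs of different lengths. So \eqref{sandwich} holds with $\rho_n=2H_{n+1}$. Thus $Y$ is a substitution system, and $p_Y(t)\le p_n(t)\le p_Y(t+8H_n)$.

It remains to estimate $p_n(t)$ for $\Lambda^{1/4}H_n\le t\le\Lambda^{1/4}H_{n+1}$. We call a $\PP_n$-name of length $t$ a \textit{window}. Terms $O(H_n)$, such as the number of windows inside a single run, are $o(t)$ as $N\to\infty$, uniformly in $n$. The $\PP_n$-name of a point is a concatenation of \textit{blocks}, where a block of type $j$ corresponds to $\zeta(j)$. Each block has $s$ \textit{parts}, given by the runs of $1,\dots,s$, with $W$ included in the first part. Let $U_i$ be the least duration of an $i$-th part. Every $i$-th part has duration $O(\eta U_{i+1})$, where constants in $O(\eta)$ depend only on $s$. We write $i|i'$ for the boundary between a part $i$ and the following part $i'$.

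\smallskip
(a) Let $t\le\Lambda^{3/4}H_n$. The boundaries $2|3,\dots,(s-1)|s$ and $s|1$ give $(s-1)t+O(H_n)$ windows. Regard the $J$ isolated letters $2$ and the end of $W$ as marked points. Since the $n_i$ are distinct, windows that contain two marked points are distinguished by their positions. Windows that contain only an isolated $2$, or only the end of $W$, account for the last two terms of $\Psi$. With $\kappa=h^{(n)}_1\sqrt\Lambda$ we obtain $p_n(t)=\kappa\Psi(t/\kappa)+O(H_n)$. So the maximum of $p_n(t)/t$ in this range is $F(x)+o(1)$.

(b) Let $\Lambda^{3/4}H_n\le t\le U_2$. Now $W$ has duration $o(t)$. The boundaries $i|(i+1)$ with $2\le i<s$ give at most $(s-2)t$ windows. At most $t$ windows contain $s|1$ and miss $W$. At most $t+o(t)$ meet $W$ and do not contain $s|1$. At most $st$ contain $s|1$ and meet $W$, since each is determined by a block type and a position. The total is at most $2st+o(t)$.

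(c) Let $U_i\le t\le U_{i+1}$ with $2\le i<s$. The first $i-1$ parts of a block have duration $O(\eta t)$. A window that meets them is determined by a block type and a position. Any other window contains at most one boundary, of one of $s-i$ kinds. The total is at most $(2s-i+O(\eta))t+o(t)$.

(d) Let $t\ge U_s$. Call the first $s-1$ parts of a block its \textit{head}; it has duration $O(\eta t)$. A window meets $O(\Lambda^{1/4})$ blocks. Their types therefore form a subword of $j^\infty(j+1)^\infty$, with $j$ taken modulo $s$, or of $1^\infty2\,1^\infty$.

A window that meets heads of only one type is determined by that type and by the position of the first head. This gives at most $s\min(t,H_{n+1})+O(\eta t)$ windows. At most $t+O(\eta t)$ windows meet the head of an isolated block $2$ and also the next head. Every other window that meets heads of two types occurs in some $j^\infty(j+1)^\infty$, where it meets the heads on both sides of the change. There are at most $(t-h_j^{(n+1)})_++O(\eta t)$ of these for each $j$. One of the heights equals $H_{n+1}$, so up to $O(\eta t)+o(t)$ the total is at most
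$$
s\min(t,H_{n+1})+t+(t-H_{n+1})_++(s-1)t\le2st .
$$

Consequently $F(x)-o(1)\le\overline\alpha(Y)\le\max\big(F(x),\,2s+O(\eta)\big)+o(1)$. Take $\eta$ small and then $N$ large.
\end{proof}

\begin{remark}
By Lemma~\ref{tower}, Theorems~\ref{main} and~\ref{upper} each give infinitely many substitution systems in the class that are pairwise not Kakutani equivalent.

The infimum of the upper slopes can be strictly larger than $\theta$. By \cite{CP}, a minimal subshift with $\overline\alpha<3/2$ has an irrational continuous eigenvalue. This is impossible when all clopen sets have rational measure. So for $r=1$ all upper slopes in the class are at least $3/2$, while $\theta=1$. We leave this infimum open, as well as the question of when $\theta$ itself is attained by a substitution.
\end{remark}

\begin{example}
For $a\ge1$, let $\sigma_a(0)=0^{a+1}1$ and $\sigma_a(1)=0^a11$. The eigenvalues are $a+2$ and $1$, and the eigenvectors for $a+2$ are $(1,1)$ and $(a,1)$. Hence $r=2$, $q=a+1$ and $\theta=1+1/a$. By contrast, the substitution $0\mapsto0^41^2$, $1\mapsto0^21^4$ has eigenvalues $6$ and $2$, so $q=\infty$ and $\theta=1$. For all these substitutions the threshold for orbit equivalence is $1$.
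\end{example}

\begin{example}
The period-doubling subshift is generated by the proper substitution $0\mapsto0001$, $1\mapsto0101$. The eigenvalues are $4$ and $1$, and $q=3$, so $\theta=3/2$. Its complexity satisfies $p(2^n)=3\cdot2^{n-1}$ for $n\ge1$. Thus it has the least lower slope among all minimal subshifts in its strong orbit equivalence class, although the rank bound gives only $1$.
\end{example}

\end{document}
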